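# Known versus unknown disease prevalence in genetic case-control studies

Claude

*Autonomous unpublished manuscript*

---

Two conclusions have guided case-control analysis since Prentice and Pyke (1979): the data carry no information about the disease prevalence, and knowing the prevalence does not help inference on odds ratios. We show that both fail under the random effect model that is standard in genetics, and we determine by how much. With $n$ subjects and $q$ markers, a closed-form estimator recovers the prevalence from the cases and controls alone, with error of order $q/n^{3/2}+q^{-1/2}$. The link function, allele frequencies, linkage disequilibrium and shape of the effect distribution are all unknown. A matching lower bound shows that this rate is optimal for $n\lesssim q$, and that, as $q\to\infty$, consistent estimation is possible if and only if $n\gg q^{2/3}$. For the variance of the log odds ratio, the optimal rate when $n\lesssim q$ is $q^{1/2}/n$ if the prevalence is supplied and $q/n^{3/2}$ if it is not. Over a polynomial range of sample sizes, therefore, this variance can be estimated only with outside knowledge of the prevalence.

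---

## 1 Introduction

A case-control study fixes the numbers of cases and controls and then measures their covariates. Under the logistic model with an unspecified covariate distribution, the prevalence $p$ is not identified, and knowing it does not improve estimation of the odds ratios (Anderson, 1972; Prentice and Pyke, 1979). Both facts have the same explanation. If $F_1$ and $F_0$ are the covariate distributions of cases and controls, then every mixture $xF_1+(1-x)F_0$ is a possible population, and all these populations have the same odds ratios.

Genetic studies add an assumption. Let $D\in\{0,1\}$ be the disease status and $Y$ a vector of $q$ markers with population mean $\mu$. With $\pi(t)=e^t/(1+e^t)$, the usual model is

$$
\mathrm{pr}(D=1\mid Y=y,\gamma)=\pi\{\alpha+\gamma^\top(y-\mu)\},\tag{1}
$$

where the effects $\gamma_j$ are random, with mean zero and variance $\theta/q$, and are shared by all subjects. This model and its probit version underlie variance component tests (Wu et al., 2011) and heritability estimation.

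Heritability methods that account for case-control sampling take $p$ as an input (Lee et al., 2011; Golan et al., 2014; Weissbrod et al., 2019). Bonnet (2018) proved that the estimator of Golan et al. is consistent when $p$ is known, the markers are independent, the effects are Gaussian and $n\asymp q$. For subject-specific random effects, Liu et al. (2025) showed that the retrospective score test depends on $p$, and found by simulation that the true value raises its power. They regarded $p$ as not estimable and maximized their statistic over a grid.

This leaves two questions. Must the prevalence come from outside the study? If it does come from outside, how much is it worth? We answer both at the level of minimax rates. For $n\lesssim q$ the answers are as follows.

| Target | Optimal error | Consistency requires |
|---|---|---|
| $p$ | $\min(1,\ q/n^{3/2})$ | $n\gg q^{2/3}$ |
| $\theta$, prevalence unknown | $\min(1,\ q/n^{3/2})$ | $n\gg q^{2/3}$ |
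| $\theta$, prevalence known | $\min(1,\ q^{1/2}/n)$ | $n\gg q^{1/2}$ |

The reason is that the population distribution does not depend on $\gamma$, whereas the other mixtures of $F_0$ and $F_1$ are distorted along $\gamma$. We detect this distortion without estimating $\gamma$ or the covariance matrix of the markers.

The closest identification result is that of Chatterjee and Carroll (2005), who recover the logistic intercept when two covariates are known to be independent in the population. We assume no independence among markers and no form for the link.

Several ingredients have precedents. Selection is known to induce correlation between risk alleles (Bulmer, 1971). Lemma 2 is a quantitative relative of the near-linearity theorem of Hall and Li (1993). Using a trace identity to express that coefficients are unrelated to the covariate distribution goes back to Janzing et al. (2010). The rate $q^{1/2}/n$ is familiar from signal strength estimation with prospective data (Dicker, 2014; Kong and Valiant, 2018; Verzelen and Gassiat, 2018), where similar moment statistics are used. To our knowledge, the identification of $p$ from random effects, its optimal rate, and the gap between the last two rows of the table are new.

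Section 2 derives an equation for the prevalence, and Section 3 constructs the estimators. Section 4 gives their rates, a confidence interval and the lower bounds. Section 5 returns to the retrospective score test, and Section 6 discusses limitations. All proofs are in the supplementary material at the end.

## 2 Population and retrospective moments

### 2.1 Model

Let $F$ be the population distribution of $Y$, with mean $\mu$ and covariance matrix $\Sigma$. We replace (1) by

$$
\mathrm{pr}(D=1\mid Y=y,\gamma)=G\{\gamma^\top(y-\mu)\},
$$

where the link $G$ is unknown. The vector $\gamma$ is drawn once. It determines the prevalence $p=E_FG\{\gamma^\top(Y-\mu)\}$ and the distributions $F_1$ and $F_0$. Given $\gamma$, we observe independent samples of size $n_1$ from $F_1$ and $n_0$ from $F_0$, with $n=n_0+n_1$.

The operator $E_F$ holds $\gamma$ fixed, while $E$ also averages over $\gamma$. We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, and $Z$ for a standard normal variable. Fix a large constant $K$.

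**(C1)** We have $\operatorname{tr}\Sigma=q$, and for all vectors $v$ and symmetric matrices $H$,
$$E_F\{v^\top(Y-\mu)\}^8\le K|v|^8,\qquad \operatorname{var}_F\{(Y-\mu)^\top H(Y-\mu)\}\le K\|H\|_F^2 .$$

**(C2)** The $\gamma_j$ are independent, with mean zero, variance $\theta/q$ and $E\gamma_j^4\le K/q^2$, where $1/K\le\theta\le K$.

**(C3)** The link satisfies $0<G<1$, and its first four derivatives are bounded by $K$. The numbers $g_k=EG^{(k)}(\theta^{1/2}Z)$ satisfy $1/K\le g_0\le 1-1/K$, $|g_1|\ge1/K$ and $g_2\ge1/K$.

**(C4)** The sample sizes satisfy $\min(n_0,n_1)\ge\max(12,n/K)$.

Let $\mathcal M$ be the class of models satisfying (C1)–(C3). Condition (C4) is assumed throughout.

The trace condition is a choice of units, and known marker weights can be absorbed into $Y$. Condition (C1) covers bounded genotypes with any dependence of bounded range. It also covers $Y=\mu+\Gamma\xi$, where $\|\Gamma\|$ is bounded and $\xi$ has independent standardized entries with bounded eighth moments. Condition (C2) allows a fixed fraction of the markers to have no effect.

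The condition $g_2>0$ says that risk is convex on average. It holds for logistic and probit links with a negative intercept, that is, when $g_0<1/2$. Indeed, their second derivatives are odd and positive on the negative axis. It also holds for mixtures of such links, which arise from risk factors independent of $Y$. We call $g_0$ the nominal prevalence; Lemma 2 shows that $p-g_0=O_p(q^{-1/2})$.

### 2.2 A quadratic equation for the prevalence

Let $\delta$ be the mean of $F_1$ minus the mean of $F_0$, and let $\Sigma_d$ be the covariance matrix of $F_d$. Define

$$
A=|\delta|^2,\qquad B_d=\delta^\top\Sigma_d\delta,\qquad T_k=\operatorname{tr}\Sigma_0^k .
$$

These are functionals of $F_0$ and $F_1$ alone.

Put $\eta=[G\{\gamma^\top(Y-\mu)\}-p]/\{p(1-p)\}$. Then $dF_1=\{1+(1-p)\eta\}dF$ and $dF_0=(1-p\eta)dF$. With $N=E_F\{(Y-\mu)(Y-\mu)^\top\eta\}$, it follows that

$$
\Sigma_1=\Sigma+(1-p)N-(1-p)^2\delta\delta^\top,\qquad
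\Sigma_0=\Sigma-pN-p^2\delta\delta^\top.\tag{2}
$$

For a number $\lambda$, let $\kappa_d=(\lambda A-B_d)/A^2$. Put $\lambda_*=\delta^\top\Sigma\delta/A$ and $b=\delta^\top N\delta/A^2$. At $\lambda=\lambda_*$, equation (2) gives $\kappa_0=p(p+b)$ and $\kappa_1=(1-p)(1-p-b)$. Hence

$$
x^2-(1+\kappa_0-\kappa_1)x+\kappa_0=(x-p)(x-p-b).\tag{3}
$$

If $b>0$, the prevalence is the smaller root. We therefore define

$$
\rho(A,B_0,B_1,\lambda)=\tfrac12\Big[1+\kappa_0-\kappa_1-\{(1+\kappa_0-\kappa_1)^2-4\kappa_0\}_+^{1/2}\Big],
$$

truncated to $[0,1]$ and set to zero when undefined.

For fixed effects, (3) identifies nothing, because $\lambda_*$ involves the population covariance. For random effects, $\delta$ is nearly proportional to $\Sigma\gamma$, so $\lambda_*$ is close to $\operatorname{tr}\Sigma^3/\operatorname{tr}\Sigma^2$. This ratio can be read from the controls.

**Theorem 1.** *There is a constant $C$, depending only on $K$, such that throughout $\mathcal M$,*
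$$E\{\rho(A,B_0,B_1,T_3/T_2)-p\}^2\le C/q .$$

## 3 Proposed estimators

### 3.1 The prevalence

Let $m_d=\lfloor n_d/4\rfloor$. Divide group $d$ into two sets of $m_d$ subjects and $m_d$ further disjoint pairs. The first sets of the two groups give a difference of sample means $\hat\delta_1$, and the second sets give $\hat\delta_2$. For the $i$th pair in group $d$, let $V_{di}$ be the difference of its two marker vectors divided by $\sqrt2$. Define

$$
\hat A=\hat\delta_1^\top\hat\delta_2,\qquad
\hat B_d=\frac1{m_d}\sum_{i=1}^{m_d}(\hat\delta_1^\top V_{di})(\hat\delta_2^\top V_{di}).
$$

For $k=1,2,3$, let $\hat T_k$ be the average of $(V_{0i_1}^\top V_{0i_2})\cdots(V_{0i_k}^\top V_{0i_1})$ over distinct indices $i_1,\dots,i_k$. Given $\gamma$, these statistics are unbiased for $A$, $B_d$ and $T_k$. Our estimator is

$$
\hat p=\rho(\hat A,\hat B_0,\hat B_1,\hat T_3/\hat T_2).
$$

It uses only inner products between subjects, and it is unchanged if $Y$ is translated or multiplied by a nonzero scalar.

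### 3.2 The intercept and the genetic variance

Now suppose that (1) holds, and write $\sigma=\theta^{1/2}$. Let $(\alpha,\sigma)$ range over a fixed compact rectangle $\Theta\subset(-\infty,0)\times(0,\infty)$ with nonempty interior. Take $K$ large enough that (C3) holds on $\Theta$. The parameter $\theta=E|\gamma|^2$ is the expected population variance of the log odds ratio. Define

$$
\Lambda(\alpha,\sigma)=\big(E\pi(\alpha+\sigma Z),\ E\{Z\pi(\alpha+\sigma Z)\}\big)=(g_0,\sigma g_1).
$$

Given a value $r$ for the prevalence, let $(\hat\alpha(r),\hat\sigma(r))$ minimize over $\Theta$ the distance from $\Lambda(\alpha,\sigma)$ to

$$
\big(r,\ r(1-r)(\hat A\hat T_1/\hat T_2)_+^{1/2}\big).\tag{4}
$$

Any point of $\Theta$ may be used if $\hat T_2=0$. Put $\hat\theta(r)=\hat\sigma(r)^2$. For known $r$, this is a logistic counterpart of the moment estimator of Golan et al. (2014). For unknown prevalence we take $r=\hat p$.

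## 4 Asymptotics

From now on, $c$ and $C$ denote positive constants depending only on $K$ and $\Theta$.

### 4.1 Rates of convergence

**Theorem 2.** *(a) Throughout $\mathcal M$,*
$$E(\hat p-p)^2\le C\Big(\frac1q+\frac{q^2}{n^3}\Big).$$
*(b) Under (1), (C1) and (C2), the same bound holds for the mean squared errors of $\hat\alpha(\hat p)$ and $\hat\theta(\hat p)$. If $r$ equals $p$ or $g_0$, then*
$$E\{\hat\theta(r)-\theta\}^2\le C\Big(\frac1q+\frac{q}{n^2}\Big).$$

In particular, $\hat p$ is root-$n$ consistent when $n\asymp q$. Part (b) and its proof also hold with the probit link in place of $\pi$. In that case $\theta/(1+\theta)$ is the heritability on the liability scale.

### 4.2 Asymptotic normality and variance estimation

Let $\hat s_d^2$ be the sample variance of the $m_d$ terms averaged in $\hat B_d$. Let $\hat b^2=(1+\hat\kappa_0-\hat\kappa_1)^2-4\hat\kappa_0$ be the discriminant used in $\hat p$. Set

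$$
\widehat{\mathrm{se}}^2=\frac{(1-\hat p)^2\hat s_0^2/m_0+\hat p^2\hat s_1^2/m_1}{\hat A^4\,\hat b^2}.
$$

**Theorem 3.** *Along any sequence of models in $\mathcal M$ with $q^{2/3}\ll n\ll q$, the ratio $(\hat p-p)/\widehat{\mathrm{se}}$ converges in distribution to $N(0,1)$.*

### 4.3 Lower bounds

Let $\mathcal G\subset\mathcal M$ be the submodel in which (1) holds, $F=N(\mu,I_q)$ and $\gamma\sim N(0,\theta I_q/q)$. Only $\mu\in\mathbb R^q$ and $(\alpha,\sigma)\in\Theta$ are unknown.

**Theorem 4.** *For all sufficiently large $q$ and all $n$, any estimators $\tilde p$ and $\tilde\theta$ based on the case-control sample satisfy*
$$
\min\Big\{\sup_{\mathcal G}E(\tilde p-p)^2,\ \sup_{\mathcal G}E(\tilde\theta-\theta)^2\Big\}\ge c\min\Big(1,\frac1n+\frac{q^2}{n^3}\Big).
$$
*If $\tilde\theta$ may also use the nominal prevalence $g_0$, then*
$$
\sup_{\mathcal G}E(\tilde\theta-\theta)^2\ge c\min\Big(1,\frac1n+\frac{q}{n^2}\Big).
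$$

Our estimators are bounded, so Theorems 2 and 4 give all three rates in the table when $n\le Kq$. They also show that, as $q\to\infty$, the prevalence can be estimated consistently over $\mathcal M$ exactly when $n/q^{2/3}\to\infty$.

The lower bound holds even when the link is known and the markers are known to be independent. Neither piece of knowledge can improve the rate for $p$.

Finally, suppose that $q^{1/2}\ll n\lesssim q^{2/3}$. Then $\theta$ is consistently estimable if the prevalence is supplied. No method that omits the prevalence is uniformly consistent, and this includes every fit of the prospective likelihood.

## 5 Application to the retrospective score test

The statistic $U_1(\alpha_p)$ of Liu et al. (2025) tests a candidate gene. It needs the population intercept $\alpha_p=\alpha_r+\log\{p/(1-p)\}$, where $\alpha_r$ is estimable by ordinary logistic regression. Their Theorem 1 states that, under their null model, statistics $n^{-1/2}U_1(\hat\alpha_{*j})$ are jointly asymptotically normal. The limiting covariance depends on the estimators $\hat\alpha_{*j}$ only through their probability limits.

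Suppose that the candidate gene and clinical covariates follow their null model within cases and controls. Suppose also that genome-wide markers on the same subjects follow a model in $\mathcal M$, with $g_0$ fixed, $q\to\infty$ and $n\gg q^{2/3}$. Substituting $\hat p$ then gives a consistent $\hat\alpha_p$. Applying their theorem to the pair $(\hat\alpha_p,\alpha_p)$ yields

$$n^{-1/2}\{U_1(\hat\alpha_p)-U_1(\alpha_p)\}\to0$$

in probability. The same holds under contiguous alternatives. The plug-in test therefore has the local power of the test that knows the prevalence, without a grid of guesses.

## 6 Discussion

Under random marker effects, a large enough case-control study determines its own prevalence. An external value still reduces the optimal error for $\theta$, by a factor of order $(q/n)^{1/2}$ when $q^{2/3}\lesssim n\lesssim q$.

The results have limits. The prevalence is bounded away from zero and its error is additive, so we make no claim about relative accuracy for very rare diseases. Condition (C1) excludes strong population structure. Condition (C2) requires the relative variances of the effects to be specified correctly, and dependence between the effects and linkage disequilibrium can bias $\hat p$. We have not determined the best constants, or the optimal rate when $n\gg q$. No numerical study is reported.

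## Supplementary material

### S1 Proof of Theorem 1

By translation invariance we take $\mu=0$ in Sections S1–S3. Condition (C1) gives $\|\Sigma\|\le C$, so $t_k=\operatorname{tr}\Sigma^k/q$ lies in $[1,C]$ for $k\le3$. Testing against unit vectors and symmetric matrices of unit Frobenius norm shows that, for every function $\psi(Y)$,

$$
|E_F(Y\psi)|+\|\operatorname{cov}_F(YY^\top,\psi)\|_F\le C(E_F\psi^2)^{1/2}.\tag{5}
$$

**Lemma 1.** *If $f$ is a twice continuously differentiable vector-valued function with $|\partial_j^2f|\le L$ for every $j$, then*
$$E|f(\gamma)-Ef(\gamma)|^2\le \frac Cq\Big(E\sum_j|\partial_jf(\gamma)|^2+L^2\Big).$$

*Proof.* Let $\gamma^{(j)}$ be $\gamma$ with its $j$th entry set to zero. By the Efron–Stein inequality, the left side is at most $\sum_jE|f(\gamma)-f(\gamma^{(j)})|^2$. Moreover,

$$|f(\gamma)-f(\gamma^{(j)})|\le|\gamma_j|\,|\partial_jf(\gamma^{(j)})|+L\gamma_j^2/2 .$$

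Now use the independence of $\gamma_j$ and $\gamma^{(j)}$, the bound $|\partial_jf(\gamma^{(j)})|\le|\partial_jf(\gamma)|+L|\gamma_j|$, and (C2). ∎

Define

$$\Psi=E_F\{YG(\gamma^\top Y)\}=p(1-p)\delta,\qquad J=\Psi^\top\operatorname{cov}_F\{YY^\top,G(\gamma^\top Y)\}\Psi .$$

Then $b=p(1-p)J/|\Psi|^4$ and $\lambda_*=\Psi^\top\Sigma\Psi/|\Psi|^2$.

**Lemma 2.** *Each of*
$$E(p-g_0)^2,\quad E|\Psi-g_1\Sigma\gamma|^2,\quad E(\Psi^\top\Sigma^k\Psi-\theta g_1^2t_{k+2})^2\ \ (k=0,1),\quad \operatorname{var}J$$
*is at most $C/q$. Also $EJ=\theta^2t_2^2g_1^2g_2+o(1)$ as $q\to\infty$, uniformly over $\mathcal M$.*

*Proof.* Put $\epsilon(y)=\big||y|^2/q-1\big|+q^{-3/2}\sum_j|y_j|^3$. By (C1), $E_F\epsilon(Y)^2\le C/q$.

Let $k\in\{0,1\}$ and fix $y$. Replace the $\gamma_j$ one at a time by normal variables with the same variance, using Lindeberg's third-order expansion. The resulting Gaussian expectation is Lipschitz in its variance $\theta|y|^2/q$. Hence

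$$
|EG^{(k)}(\gamma^\top y)-g_k|\le C\epsilon(y).\tag{6}
$$

As a function of $\gamma$, $E_FG^{(k)}(\gamma^\top Y)$ has bounded gradient and bounded second partial derivatives, by (5) and (C1). Lemma 1 and (6) give

$$
E\{E_FG^{(k)}(\gamma^\top Y)-g_k\}^2\le C/q.\tag{7}$$

The case $k=0$ is the first claim.

Let $R=\Psi-g_1\Sigma\gamma$. Its Jacobian is

$$\operatorname{cov}_F\{YY^\top,G'(\gamma^\top Y)\}+\{E_FG'(\gamma^\top Y)-g_1\}\Sigma .$$

By (5) and (7), this matrix has expected squared Frobenius norm at most $C$. Also $|\partial_j^2R|\le C$ by (5). Since $E_FY=0$, (5) and (6) give $|ER|\le Cq^{-1/2}$. Lemma 1 now yields $E|R|^2\le C/q$.

The vector $\Psi$ is bounded, so

$$|\Psi^\top\Sigma^k\Psi-\theta g_1^2t_{k+2}|\le C|R|+C|\gamma^\top\Sigma^{k+2}\gamma-\theta t_{k+2}| .$$

By (C2), the last quadratic form has mean $\theta t_{k+2}$ and variance at most $C\|\Sigma^{k+2}\|_F^2/q^2\le C/q$. This proves the third claim.

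By (5), $\Psi$ and $\operatorname{cov}_F\{YY^\top,G(\gamma^\top Y)\}$ are bounded, and so are their first two derivatives along any unit vector. Lemma 1 therefore gives $\operatorname{var}J\le C/q$. The bounds on $R$ and $p-g_0$, together with $E|\gamma|^4\le C$, give

$$EJ=g_1^2E[U^2\{G(V)-g_0\}]+O(q^{-1/2}),\qquad (U,V)=(\gamma^\top\Sigma Y,\ \gamma^\top Y),$$

where $Y\sim F$ is independent of $\gamma$.

Given $Y$, the covariance matrix of $(U,V)$ has entries $\theta Y^\top\Sigma^lY/q$ for $l=0,1,2$. By (C1) these are within $Cq^{-1/2}$ of $\theta t_{l+1}$ in $L^2$. The Lindeberg argument in two dimensions thus replaces $(U,V)$ by a normal pair with variances $\theta t_3$ and $\theta$ and covariance $\theta t_2$. The error is $O(q^{-1/2})$ for each smooth bounded truncation of the integrand. The truncation can be removed uniformly, because $EU^4\le CE|\gamma|^4\le C$. For the normal pair, two integrations by parts give $E[U^2\{G(V)-g_0\}]=(\theta t_2)^2g_2$. ∎

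By Lemma 2 and Chebyshev's inequality, there is an event $\mathcal E$, determined by $\gamma$, such that $\mathrm{pr}(\mathcal E^c)\le C/q$ and

$$p(1-p)\ge c,\qquad c\le A\le C,\qquad c\le b\le C\quad\text{on }\mathcal E .$$

Lemma 2 also gives $E\{(\lambda_*-t_3/t_2)^2;\mathcal E\}\le C/q$. On $\mathcal E$, (2) and (5) imply $\|\Sigma_d-\Sigma\|_F\le C$. Telescoping the matrix powers and applying the Cauchy–Schwarz inequality gives

$$
|T_k/q-t_k|\le Cq^{-1/2}\qquad(k\le3).\tag{8}
$$

On $\mathcal E$, (3) shows that $\rho(A,B_0,B_1,\lambda_*)=p$, with discriminant $b^2\ge c^2$. So $\rho$ has bounded first and second derivatives on a neighbourhood of this point of fixed radius. As $\rho$ is also bounded, for arbitrary primed arguments,

$$
\begin{aligned}
|\rho(A',B_0',B_1',T_3'/T_2')-p|\le C\Big\{&|A'-A|+\sum_{d=0}^1|B_d'-B_d|\\
&+\sum_{k=2}^3|T_k'/q-t_k|+|\lambda_*-t_3/t_2|\Big\}.
\end{aligned}\tag{9}
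$$

Theorem 1 follows from (8) and (9). ∎

### S2 Proof of Theorem 2

The event $\mathcal E^c$ contributes at most $C/q$ to each risk, so we condition on $\gamma\in\mathcal E$. Then $F_d\le CF$. Hence the centred observations in each group, and the $V_{di}$, satisfy the eighth-moment bound in (C1) with a larger constant.

The vectors $\hat\delta_1$ and $\hat\delta_2$ are independent, with mean $\delta$ and covariance $\Omega=\Sigma_0/m_0+\Sigma_1/m_1$, where $\|\Omega\|\le C/n$. For symmetric $H$ with $\|H\|\le C$,

$$
\operatorname{var}(\hat\delta_1^\top H\hat\delta_2)=2\delta^\top H\Omega H\delta+\operatorname{tr}\{(H\Omega)^2\}\le C(1/n+q/n^2).\tag{10}
$$

This applies to $\hat A$ and to $\tilde B_d=\hat\delta_1^\top\Sigma_d\hat\delta_2$.

Given $\hat\delta_1$ and $\hat\delta_2$, the statistic $\hat B_d$ has mean $\tilde B_d$ and variance at most $C|\hat\delta_1|^2|\hat\delta_2|^2/n$. Since $E|\hat\delta_k|^2\le C(1+q/n)$,

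$$
E(\hat B_d-\tilde B_d)^2\le C(1/n+q^2/n^3).\tag{11}
$$

Each $\hat T_k$ is a U-statistic. Its first conditional kernel is $V_{01}^\top\Sigma_0^{k-1}V_{01}$, with second moment at most $Cq^2$. For $l=2,3$, its $l$th conditional kernel is a product of $l$ forms $V_{0i}^\top\Sigma_0^aV_{0j}$ with $i\ne j$ and $a\le1$. Each form has $L^6$ norm at most $Cq^{1/2}$, so the product has second moment at most $Cq^l$. Hoeffding's variance formula gives

$$
\operatorname{var}(\hat T_k/q)\le C/n\quad(k=1,2),\qquad \operatorname{var}(\hat T_3/q)\le C(1/n+q/n^3).\tag{12}
$$

Insert (8) and (10)–(12) into (9). Part (a) follows, because $1/n$ and $q/n^2$ are both at most $1/q+q^2/n^3$.

For (b), $\Lambda$ is the gradient of $E\log(1+e^{\alpha+\sigma Z})$, whose Hessian is positive definite. Therefore $|\Lambda(x)-\Lambda(x')|\ge c|x-x'|$ on $\Theta$. The error of $(\hat\alpha(r),\hat\sigma(r))$ is thus at most $C\min(1,e)$, where $e$ is the distance from (4) to $(g_0,\sigma g_1)$.

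By Lemma 2, $A/t_2$ is within $Cq^{-1/2}$ of $\{\sigma g_1/(g_0(1-g_0))\}^2$ in $L^2$ on $\mathcal E$. This number is bounded away from zero, so (4) is a Lipschitz function of $(r,\hat A,\hat T_1/q,\hat T_2/q)$ near the relevant point. By (8), (10) and (12), the mean squared error is at most

$$C\{E(r-g_0)^2+1/q+1/n+q/n^2\}.$$

Take $r=\hat p$, $p$ or $g_0$, and use $1/n\le1/q+q/n^2$. ∎

### S3 Proof of Theorem 3

Let $r_n=q/n^{3/2}$, which tends to zero, and work on $\mathcal E$. In (9), all errors other than $\hat B_d-\tilde B_d$ are

$$O_p(q^{-1/2}+n^{-1/2}+q^{1/2}/n)=o_p(r_n).$$

Implicit differentiation of (3) and Taylor's theorem give

$$
\hat p-p=-\frac{(1-p)(\hat B_0-\tilde B_0)+p(\hat B_1-\tilde B_1)}{A^2b}+o_p(r_n).\tag{13}
$$

Given $\gamma$, $\hat\delta_1$ and $\hat\delta_2$, the numerator is a sum of independent centred variables. Let $s_d^2$ be the conditional variance of one term averaged in $\hat B_d$. Its conditional fourth moment is at most $C|\hat\delta_1|^4|\hat\delta_2|^4=O_p\{(q/n)^4\}$.

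We next bound $s_d^2$ from below. Let $U_k$ and $U_k^*$ be the centred projections on $\hat\delta_k$ of the two members of a pair. The corresponding term of $\hat B_d$ equals

$$\tfrac12(U_1U_2+U_1^*U_2^*)-\tfrac12(U_1U_2^*+U_1^*U_2).$$

The two parts are uncorrelated. The variance of the second gives

$$s_d^2\ge\tfrac12(\hat\delta_1^\top\Sigma_d\hat\delta_1)(\hat\delta_2^\top\Sigma_d\hat\delta_2).$$

Write $e_k=\hat\delta_k-\delta$. The form $e_k^\top\Sigma_de_k$ has mean $\operatorname{tr}(\Sigma_d\Omega)\ge cq/n$, because $\|\Sigma_d-\Sigma\|_F\le C$ for both groups. Splitting it into diagonal and off-diagonal sums over subjects bounds its variance by $C(q^2/n^3+q/n^2)=o(q^2/n^2)$. As $|\delta|\le C$ and $q/n\to\infty$, we obtain $s_d^2\ge c(q/n)^2$ with probability tending to one.

The leading term in (13) therefore has conditional standard deviation of exact order $r_n$ and satisfies Lyapunov's condition. The same fourth-moment bound gives $\hat s_d^2/s_d^2\to1$ in probability. Finally, $\hat p-p$, $\hat A-A$ and $\hat b^2-b^2$ tend to zero in probability. Slutsky's theorem completes the proof. ∎

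### S4 Proof of Theorem 4

We reduce the sample to a rank-one perturbation of a Wishart matrix. We then move along a curve of models with a constant case-control mean difference. Along that curve, the data respond essentially only through second derivatives of a smoothed function.

**Lemma 3.** *Let $n\le q/2$, with $q$ sufficiently large. Let $W=\Xi\Xi^\top$, where $\Xi$ is an $n\times(q-1)$ standard Gaussian matrix. For measurable $|\varphi|\le1$, define $h(x)=E\varphi(xx^\top+W)$ on $\mathbb R^n$. Then $h$ is twice continuously differentiable. For every symmetric $H$ with $\|H\|\le1$,*
$$
|\nabla h(x)|\le\frac{C|x|}{q^{1/2}},\qquad
|\operatorname{tr}\{H\nabla^2h(x)\}|\le C\Big\{\frac{n^{1/2}|x|^2}{q}+\Big(\frac nq\Big)^{1/2}\Big\}.
$$

*Proof.* Put $\nu=q-n-2$, $S=\nu W^{-1}$ and $Q=I-S$. We use two standard bounds.

- For $t\ge1$, $\|W^{-1}\|^{1/2}$ exceeds $te(q-1)^{1/2}/(q-n)$ with probability at most $t^{-(q-n)}$ (Halko et al., 2011, Proposition 10.4).
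- All singular values of $\Xi$ are within $n^{1/2}+t$ of $(q-1)^{1/2}$ with probability at least $1-2e^{-t^2/2}$ (Davidson and Szarek, 2001).

Since $Q=S(W/\nu-I)$, these imply, for each fixed $k$ and large $q$,

$$
E\|S\|^k\le C_k,\qquad E\|Q\|^k\le C_k(n/q)^{k/2}.\tag{14}
$$

The density $\omega(W)$ is proportional to $(\det W)^{\nu/2}e^{-\operatorname{tr}W/2}$ on the positive definite cone. Its extension by zero is twice continuously differentiable, with integrable derivatives. So we may differentiate $h(x)=\int\varphi(M)\,\omega(M-xx^\top)\,dM$ under the integral sign. The gradient in $x$ of $\log\omega(M-xx^\top)$ is $Qx$, evaluated at $W=M-xx^\top$. Differentiating once more, we find

$$v^\top\nabla h=E\{\varphi(xx^\top+W)\xi_1\},\qquad \operatorname{tr}(H\nabla^2h)=E\{\varphi(xx^\top+W)\xi_2\},$$

where $\xi_1=v^\top Qx$ and

$$
\xi_2=x^\top QHQx+\operatorname{tr}(HQ)-\nu^{-1}\{(x^\top Sx)\operatorname{tr}(HS)+x^\top SHSx\}.
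$$

Taking $\varphi\equiv1$ shows that $E\xi_1=E\xi_2=0$. It remains to bound the variances.

The differential of $\Xi\mapsto S$ satisfies $\|dS\|_F\le2\nu^{-1/2}\|S\|^{3/2}\|d\Xi\|_F$. The Gaussian Poincaré inequality therefore gives

$$\operatorname{var}\xi_l\le 4\nu^{-1}E\big(\|S\|^3\|\nabla_S\xi_l\|_F^2\big).$$

The singularities at rank-deficient $\Xi$ are harmless: almost every coordinate line avoids them, and (14) gives the required integrability. Finally,

$$\|\nabla_S\xi_1\|_F\le|v||x|,\qquad
\|\nabla_S\xi_2\|_F\le2\|Q\||x|^2+n^{1/2}+C(n/\nu)\|S\||x|^2 .$$

Both claims now follow from (14) and the Cauchy–Schwarz inequality. ∎

In $\mathcal G$, suppose that $|\gamma|=\sigma$ and put $u=\gamma/\sigma$. Then $z=u^\top(Y-\mu)$ has density proportional to $e^{-z^2/2}\pi(\alpha+\sigma z)$ in cases and $e^{-z^2/2}\{1-\pi(\alpha+\sigma z)\}$ in controls. The components of $Y-\mu$ orthogonal to $u$ are standard normal and independent of $z$. The case mean of $z$ minus its control mean is

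$$a(\alpha,\sigma)=\Lambda_2/\{\Lambda_1(1-\Lambda_1)\}.$$

**Lemma 4.** *Let $(\alpha_s,\sigma_s)$ be a smooth curve with bounded velocity in a fixed compact subset of $\mathbb R\times(0,\infty)$, and put $a_s=a(\alpha_s,\sigma_s)$. Let $E_s$ refer to the sample with intercept $\alpha_s$, with $\mu\sim N(0,I_q)$, and with $\gamma$ independent of $\mu$ and uniform on the sphere of radius $\sigma_s$. For every statistic with $|\varphi|\le1$, we have $|dE_s\varphi/ds|\le Cn^{1/2}$. If $n\le q/2$ and $q$ is large, then also*
$$
\Big|\frac{d}{ds}E_s\varphi\Big|\le C\Big(1+\frac{|\dot a_s|\,n}{q^{1/2}}+\frac{n^{3/2}}q\Big).
$$

*Proof.* The sample is generated from $\mathbf z=(z_1,\dots,z_n)^\top$ and from variables whose law does not depend on $s$. The Fisher information in $\mathbf z$ is at most $Cn$, which gives the first bound.

For the second, let $\mathbf Y$ be the $n\times q$ data matrix. Put $L=(I+\mathbf1\mathbf1^\top)^{-1/2}$ and $\zeta=u^\top\mu\sim N(0,1)$. Then

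$$L\mathbf Y=xu^\top+\Xi_0(I-uu^\top),\qquad x=L(\mathbf z+\zeta\mathbf1),$$

where we may take $\Xi_0$ to be a standard Gaussian matrix independent of $(x,u)$. The law of $L\mathbf Y$ is invariant under right multiplication by orthogonal matrices. Its Gram matrix $xx^\top+W$ is therefore sufficient for $s$. Hence $E_s\varphi=E_sh(x)$, for a function $h$ as in Lemma 3 that does not depend on $s$. Note that $\|L\|\le1$, $|L\mathbf1|\le1$ and $E_s|x|^2\le Cn$.

Write $\mathbf z=\ell_s+\varepsilon$, with $\ell_s=E_s\mathbf z$. The entries of $\ell_s$ take one value in controls and that value plus $a_s$ in cases. Thus

$$|L\dot\ell_s|\le C+|\dot a_s|n^{1/2}.$$

Let $f$ be the density of $\varepsilon_i$ and $\dot f$ its derivative in $s$. The explicit densities above give

$$|\dot f(e)|\le C(1+|e|)f(e),\qquad |(\log f)'(e)+e|\le C .$$

Since $f$ has unit mass and mean zero for every $s$, the function $\dot f$ is orthogonal to $1$ and $e$. So $\dot f=(w_if)''$, where

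$$
w_i(e)f(e)=\int_{-\infty}^e(e-y)\dot f(y)\,dy=\int_e^\infty(y-e)\dot f(y)\,dy .
$$

For $e\ge0$, the second expression gives

$$|w_i(e)|\le C\int_0^\infty r(1+e+r)\exp(-er-r^2/2+Cr)\,dr\le C .$$

The first expression gives the same bound for $e\le0$.

Now differentiate in $s$ and integrate by parts twice in each $\varepsilon_i$. The boundary terms vanish because $f$ has Gaussian tails. We obtain

$$
\frac d{ds}E_sh(x)=E_s\{(L\dot\ell_s)^\top\nabla h(x)\}
+E_s\operatorname{tr}\big[L\operatorname{diag}\{w_i(\varepsilon_i)\}L\,\nabla^2h(x)\big].
$$

The matrix multiplying $\nabla^2h$ has operator norm at most $C$. Lemma 3 completes the proof. ∎

We now choose the curve. Write $\pi_Z=\pi(\alpha+\sigma Z)$. Integration by parts gives

$$a(\alpha,\sigma)=\sigma\Big[1-\frac{\operatorname{var}\pi_Z}{E\pi_Z(1-E\pi_Z)}\Big].$$

This is analytic in $\alpha$, is less than $\sigma$, and tends to $\sigma$ as $\alpha\to-\infty$. Hence some interior point $(\alpha_0,\sigma_0)$ of $\Theta$ has $\partial a/\partial\alpha\ne0$.

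Since $\Lambda$ is a local diffeomorphism, there is a smooth curve $(\alpha_s,\sigma_s)$ through this point on which $\Lambda_1$ increases at unit speed and $a$ is constant. On it $\dot\sigma_0\ne0$, for otherwise $\dot a_0=\dot\alpha_0\,\partial a/\partial\alpha\ne0$.

In $\mathcal G$ we have $|\gamma|=\tau\sigma_s$, where $q\tau^2\sim\chi^2_q$, and the direction of $\gamma$ is uniform and independent of $\tau$. The event $|\tau-1|\le q^{-1/2}$ has probability at least $c$. Condition on such a value of $\tau$, and give $\mu$ the prior $N(0,I_q)$. Along the curve $(\alpha_s,\tau\sigma_s)$ we then have $|\dot a_s|\le Cq^{-1/2}$. For large $q$ and small $s$, both $p=\Lambda_1(\alpha_s,\tau\sigma_s)$ and $\theta=\sigma_s^2$ change at speed at least $c$.

Take

$$\Delta=c_*\min(1,\ n^{-1/2}+q/n^{3/2}),$$

with $c_*$ a small constant. Apply the second bound of Lemma 4 if $n\le q/2$, and the first bound otherwise. The conditional laws of the sample at $s=0$ and $s=\Delta$ are then within total variation distance $1/2$, while the targets differ by at least $c\Delta$.

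By Le Cam's two-point inequality, the two conditional mean squared errors sum to at least $c\Delta^2$. Averaging over $\tau$, and bounding the average over $\mu$ by a supremum, proves the first assertion.

For the second assertion, use the curve on which $\Lambda_1=g_0$ is constant and $\Lambda_2$ increases at unit speed. Here $\dot\sigma_0\ne0$, because $\partial\Lambda_1/\partial\alpha>0$, and $|\dot a_s|\le C$. The supplied value $g_0$ is the same at every point of this curve. Lemma 4 bounds the derivative by $C(1+n/q^{1/2})$ for $n\le q/2$, and by $Cn^{1/2}$ otherwise. The same argument with $\Delta=c_*\min(1,\ n^{-1/2}+q^{1/2}/n)$ completes the proof. ∎
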